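\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,esint,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SA}{\textup{(SA1)}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

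\begin{document}

\title[Partial regularity without the (A1) condition]
{Partial regularity theory for non-autonomous quasiconvex functionals without the (A1) condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that vector-valued local minimizers of
\[
\int_\Omega F(x,u,Du)\,dx
\]
have H\"older continuous gradient outside a closed null set when $F$ is strongly quasiconvex and has generalized Orlicz growth. The growth function has no special form, and it may be nearly linear. The customary conditions (A1) and (VA1) are replaced by a much weaker one, which allows the Lavrentiev phenomenon and always holds in the plane.

For double phase growth $t^p+a(x)t^q$ with $a\in C^{0,\alpha}$, the result applies when
\[
q(n-1-p)\le p(n-1+\alpha),
\]
whereas (A1) corresponds to $\frac qp\le 1+\frac\alpha n$. This range is exact: for all other exponents we construct a minimizer whose singular set has positive measure.
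\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Local minimizers $u:\Omega\subset\R^n\to\R^N$ of the problem
\[
\min_u\int_\Omega F(x,u,Du)\,dx
\]
can be singular when $N\ge2$, and the basic question is whether they are regular outside a closed null set. Evans \cite{Eva86} proved such \emph{partial regularity} for strongly quasiconvex integrands $F(\xi)$ with $p$-growth, $p\ge 2$. His theorem was extended to integrands depending on $(x,u)$ \cite{AceF87}, to $1<p<2$ \cite{CarFM98} and to Orlicz growth \cite{DieLSV12}. For autonomous integrands with $(p,q)$-growth, see \cite{GmeK24,Sch21,Sch08}.

Less is known when the growth rate depends on the point, that is, when $F(x,z,\xi)\approx\phi(x,|\xi|)$. Acerbi and Mingione \cite{AceM01} treated the variable exponent case $t^{p(x)}$. Jeong and Ok \cite{JeoO26} recently treated the double phase case $t^p+a(x)t^q$; see also \cite{OkSS25} for systems and \cite{ChaZ26} for Orlicz double phase growth. For scalar convex problems, H\"ast\"o and Ok \cite{HasO22a,HasO22b} replaced this case-by-case approach with a theory for general $\phi$. It is based on vanishing versions, (VA1) and (wVA1), of the condition
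\begin{equation}\tag{A1}
\phi(x,t)\le L\phi(y,t)\quad\text{when }\ |x-y|\le\rho\le1,\quad t\ge1,\quad \phi(y,t)\le\rho^{-n}.
\end{equation}
To our knowledge, there is no corresponding theorem for quasiconvex integrands, and the known special cases all assume at least (A1). For double phase growth with $a\in C^{0,\alpha}$ this means $\frac qp\le1+\frac\alpha n$, cf.\ \cite{BarCM18}. The restriction seems natural, since without (A1) smooth functions need not be dense and even scalar minimizers may be discontinuous on fractals \cite{BalDS20,EspLM04,FonMM04,Zhi95}.

In this paper we prove partial regularity for general $\phi$ and show that (A1) is not the right condition for it. The right one has an extra factor $\rho$ and one dimension less:
\begin{equation}\tag{SA1}
\phi(x,\rho t)\le L\phi(y,t)\quad\text{when }\ |x-y|\le\rho\le1,\quad \rho t\ge1,\quad \phi(y,t)\le\rho^{1-n}.
\end{equation}
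Here $x,y\in\Omega$, and S stands for Sobolev.

\medskip

Let $\Omega\subset\R^n$ be bounded and open, $n\ge2$, $N\ge1$ and $\M:=\R^{N\times n}$.

\begin{assumption}\label{ass:F}
The function $F:\Omega\times\R^N\times\M\to[0,\infty)$ is continuous, and the following hold for some $L\ge1$, $q_1\ge2$, $\beta\in(0,1]$ and all $x,y\in\Omega$, $z,z'\in\R^N$, $\xi\in\M$.
\begin{enumerate}
\item There is a Borel function $\phi:\Omega\times[1,\infty)\to[1,\infty)$, the \emph{growth function}, with
\[
L^{-1}\phi(x,1+|\xi|)\le 1+F(x,z,\xi)\le L\phi(x,1+|\xi|).
\]
Moreover, $\phi(x,1)=1$, $\phi(x,t)/t$ is non-decreasing in $t$, $\phi(x,t)/t^{q_1}$ is non-increasing in $t$, and $\phi(x,t)/t\ge\vartheta(t)$, where $\vartheta(t)\to\infty$ as $t\to\infty$.
\item For every $M\ge1$ there exists $L_M$ such that
\[
|F(x,z,\xi)-F(y,z,\xi)|\le L_M|x-y|^\beta\quad\text{when }|\xi|\le M.
\]
Furthermore, $|F(x,z,\xi)-F(x,z',\xi)|\le L|z-z'|^\beta(1+F(x,z,\xi))$.
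\item The function $F(x,z,\cdot)$ is quasiconvex.
\end{enumerate}
\end{assumption}

No bound on the growth of $L_M$ is required. The exact monotonicity in (1) is a normalization of the usual doubling condition, see \cite[Lemmas~2.2.1 and~2.2.6]{HarH19}.

\begin{definition}\label{def:nondeg}
We call $F$ \emph{non-degenerate} in an open set $U\subset\M$ if $F(x,z,\cdot)\in C^2(U)$ and the following hold for every compact $\cK\subset U$. The functions $D^2_\xi F(x,z,\cdot)$ are equibounded and equicontinuous on $\cK$, and there exists $\nu>0$ such that
\begin{equation}\label{eq:sqc}
\int_Q\big[F(x,z,\xi+D\psi(y))-F(x,z,\xi)\big]\,dy\ge\nu\int_Q\min\{|D\psi|^2,1\}\,dy
\end{equation}
for all $(x,z,\xi)\in\Omega\times\R^N\times\cK$, cubes $Q$ and $\psi\in W^{1,\infty}_0(Q,\R^N)$.
\end{definition}

A function $u\in W^{1,1}_\loc(\Omega,\R^N)$ is a \emph{local minimizer} if $F(\cdot,u,Du)\in L^1_\loc(\Omega)$ and
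\[
\int_{\supp(u-v)}F(x,u,Du)\,dx\le\int_{\supp(u-v)}F(x,v,Dv)\,dx
\]
whenever $v\in W^{1,1}_\loc(\Omega,\R^N)$ and $\supp(u-v)\Subset\Omega$. Minimizers exist under Assumption~\ref{ass:F}, see Proposition~\ref{prop:exist}.

\begin{theorem}[Partial regularity]\label{thm:main}
Let $F$ satisfy Assumption~\ref{ass:F} and be non-degenerate in $U$, and let $\phi$ satisfy \SA. For every local minimizer $u$ there is an open set $\Omega_0\subset\Omega$ such that $u\in C^{1,\beta/2}_\loc(\Omega_0,\R^N)$ and $Du\notin U$ a.e.\ in $\Omega\setminus\Omega_0$. In particular, $|\Omega\setminus\Omega_0|=0$ if $U=\M$.
\end{theorem}

Model integrands such as $|\xi|^p+a(x)|\xi|^q$ degenerate at $\xi=0$. As in \cite{DuzM04}, we then require Uhlenbeck structure asymptotically at the origin.

\begin{assumption}\label{ass:deg}
In addition to Assumption~\ref{ass:F}, the following hold for some $s>1$.
\begin{enumerate}
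\item We have $F(x,z,\xi)\ge L^{-1}\min\{|\xi|^s,1\}$, and $F(x,z,\xi)/|\xi|^s$ converges uniformly to a bounded function $b(x,z)$ as $\xi\to0$.
\item The integrands $\tau^{-s}F(x,z,\tau\xi)$ satisfy Assumption~\ref{ass:F}(2) and are non-degenerate in $\M\setminus\{0\}$, uniformly in $\tau\in(0,1]$.
\end{enumerate}
\end{assumption}

\begin{theorem}[Partial regularity, degenerate case]\label{thm:deg}
Let $F$ satisfy Assumption~\ref{ass:deg} and let $\phi$ satisfy \SA. There exists $\gamma\in(0,1)$ such that every local minimizer belongs to $C^{1,\gamma}_\loc(\Omega_0,\R^N)$ for some open set $\Omega_0\subset\Omega$ with $|\Omega\setminus\Omega_0|=0$.
\end{theorem}

Condition \SA{} is sharp. For $1\le p<q$ set
\[
\alpha_*:=\frac qp\,(n-1-p)-(n-1).
\]
If $a$ has modulus of continuity $\omega$, then double phase growth satisfies \SA{} whenever $\omega(\rho)\rho^{-\alpha_*}$ is bounded on $(0,1]$, see Example~\ref{ex:dp}. In the opposite case we have the following.

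\begin{theorem}[Sharpness]\label{thm:sharp}
Let $1<p<q$, $\epsilon\in(0,1)$ and $\Omega=(0,1)^n$. Let $\omega$ be a concave modulus of continuity with $\limsup_{\rho\to0}\omega(\rho)\rho^{-\alpha_*}=\infty$. There exist $a\ge0$ with modulus $\omega$, a relatively closed set $\Sigma\subset\Omega$ with $|\Sigma|>1-\epsilon$, and a scalar local minimizer of
\[
\int_\Omega\big(|Du|^p+a(x)|Du|^q\big)\,dx
\]
which is essentially unbounded in every neighborhood of every point of $\Sigma$.
\end{theorem}

\begin{corollary}\label{cor:dp}
Let $1<p<q$ and $\alpha\in(0,1]$. Consider the integrands $|\xi|^p+a(x)F_q(\xi)$, where $0\le a\in C^{0,\alpha}(\overline\Omega)$ and $F_q$ is quasiconvex, positively $q$-homogeneous, and positive and $C^2$ in $\M\setminus\{0\}$. All local minimizers of all these problems are $C^1$ outside a relatively closed null set if and only if
\[
q(n-1-p)\le p(n-1+\alpha).
\]
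\end{corollary}

\begin{remark}
There is no restriction on $q$ when $p\ge n-1$. Thus the theorems cover exponents with $n-1\le p<n<n+\alpha<q$, for which the Lavrentiev phenomenon occurs \cite{EspLM04}. The proofs use neither density of smooth functions nor higher integrability of the gradient. They do rely on the pointwise lower bound in Assumption~\ref{ass:F}(1), and they give no bound for the dimension of the singular set.
\end{remark}

We close with the plan of the paper and the origin of the arguments. Section~\ref{sect:prelim} contains background and basic properties of \SA. The main obstacle is that quasiconvexity is a property of the \emph{frozen} integrand $F(x_0,z_0,\cdot)$, for which the minimizer may have infinite energy. In Section~\ref{sect:frozen} we use the idea of H\"ast\"o and Ok \cite[Section~5]{HasO22b}: freeze the growth function only in a window of gradients, and continue it with the lowest available growth. Their window extends to the energy level $r^{-n}$, and higher integrability controls the rest. For partial regularity a window of fixed size turns out to suffice. Inside it we find a level at which Lipschitz truncation costs little, and above it the integrand has the favorable sign. This gives a G\aa rding inequality for the non-frozen integrand with no condition of type (A1). Choosing a truncation level by the pigeonhole principle is a known device, see \cite{DieMS08}.

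Condition \SA{} enters only through Section~\ref{sect:aux}, where we construct cut-off functions. As in Bella and Sch\"affner \cite{BelS20}, their gradients are supported on well-chosen hypersurfaces. On these we prove an endpoint Sobolev inequality using Maz'ya's truncation method \cite{Maz11}. In Section~\ref{sect:approx} we approximate minimizers by blow-up, in the spirit of \cite{AceF87,EvaG87}. The regularity theorems follow in Section~\ref{sect:reg}, where the degenerate case uses an alternative as in \cite{DuzM04}. Examples and the proof of Theorem~\ref{thm:sharp} are in Section~\ref{sect:ex}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sect:prelim}

\subsection{Notation and known results}
We write $Q_r(x_0):=x_0+(-r,r)^n$, omit the center when it is clear, and denote the average of $f$ over $E$ by $(f)_E$ or $\fint_Ef\,dx$. We set $d:=n-1$. The \emph{data} are $n$, $N$, $q_1$, $\beta$, $L$, $(L_M)$, $\vartheta$ and, where they occur, $s$, $U$ and the bounds, moduli and constants in Definition~\ref{def:nondeg}. Constants $c$ and $C$ depend only on the data and on the compact set $\cK$ under consideration, unless otherwise indicated.

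For $s>1$ we define
\[
\Psi_s(x,t):=\begin{cases}t^s&\text{if }0\le t\le1,\\ \phi(x,t)&\text{if }t\ge1.\end{cases}
\]
We may enlarge $q_1$, so we assume that $q_1\ge s$. Then $\Psi=\Psi_s$ is a continuous increasing bijection of $[0,\infty)$ in the variable $t$, and
\begin{equation}\label{eq:doubling}
\min\{\kappa,\kappa^{q_1}\}\Psi(x,t)\le\Psi(x,\kappa t)\le\max\{\kappa,\kappa^{q_1}\}\Psi(x,t)\quad\text{for }\kappa>0.
\end{equation}
In particular, $\Psi(x,t+t')\le2^{q_1}(\Psi(x,t)+\Psi(x,t'))$. Considering the cases $t\le\tau$ and $t>\tau$, we also find that
\begin{equation}\label{eq:young}
t\le\tau\Big(1+\frac{\Psi(x,t)}{\Psi(x,\tau)}\Big)\quad\text{for }\tau>0.
\end{equation}
Hence $\fint\Psi_s(x,g)\,dx\le\lambda^s$ with $\lambda\in(0,1]$ implies $\fint g\,dx\le2\lambda$.

We use the following known results.
\begin{itemize}
\item[(T1)] \emph{Lipschitz truncation} \cite{AceF84,DieKS13,FriJM02}. There is $c_0=c_0(n,N)\ge 1$ such that for every cube $Q$, $w\in W^{1,1}(Q,\R^N)$ and $K>0$ there exists $v\in W^{1,\infty}(Q,\R^N)$ with
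\[
|Dv|\le c_0K\quad\text{and}\quad|\{v\ne w\}|\le\frac{c_0}K\int_{\{|Dw|>K\}}|Dw|\,dx.
\]
If $w\in W^{1,1}_0$, then $v$ can be chosen in $W^{1,\infty}_0$.
\item[(T2)] If $f:\M\to[0,\infty)$ is quasiconvex, then $|f(\xi+\zeta)-f(\xi)|\le c|\zeta|\sup_{|\xi'-\xi|\le2}f(\xi')$ for $|\zeta|\le1$ \cite{BalKK00}.
\item[(T3)] Let $\cA$ be a constant symmetric bilinear form on $\M$ with $\int\cA[D\psi,D\psi]\ge\nu\int|D\psi|^2$ for all test functions $\psi$. A distributional solution $h\in L^1(Q_1,\R^N)$ of $\operatorname{div}(\cA Dh)=0$ is smooth, and $\|h\|_{C^2(Q_{1/2})}\le c(n,N,\nu,|\cA|)\|h\|_{L^1(Q_1)}$. See \cite{CarFM98} and \cite[Chapter~10]{Giu03}.
\item[(T4)] If $h$ locally minimizes $\int|Dh|^s$ in $Q_{1/2}$ and $\fint_{Q_{1/2}}|Dh|^s\le2^n$, then $\|Dh\|_{C^{0,\gamma_0}(Q_{1/4})}\le C_1$, where $C_1\ge1$ and $\gamma_0>0$ depend only on $n$, $N$ and $s$ \cite{Tol83,Uhl77}.
\end{itemize}

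\subsection{The new condition}\label{subsect:new}
Clearly (A1) implies \SA. The latter also holds, without any continuity of $\phi$, if
\[
t^p\le\phi(x,t)\le t^q\quad\text{and}\quad\frac1p-\frac1q\le\frac1{n-1}.
\]
Indeed, $\phi(y,t)\le\rho^{-d}$ then gives $\phi(x,\rho t)\le\rho^qt^q\le\rho^{q-d(q-p)/p}t^p\le t^p$. Taking $p=1$ and $q=q_1$, we see that \SA{} is automatic when $n=2$.

Condition \SA{} is inherited by $\phi(x_0+\ell x,t)$ for $0<\ell\le1$, so we may dilate small cubes to unit size. It is also stable under the following scaling.

\begin{lemma}\label{lem:scaling}
Let $F$ satisfy Assumption~\ref{ass:deg} and let $\phi$ satisfy \SA. Then $F(x,z,\xi)\approx\Psi_s(x,|\xi|)$. The integrands $F_\tau(x,z,\xi):=\tau^{-s}F(x,\tau z,\tau\xi)$, $0<\tau\le1$, satisfy the hypotheses of Theorem~\ref{thm:main} with $U=\M\setminus\{0\}$, growth function $\phi_\tau(x,t):=\tau^{-s}\Psi_s(x,\tau t)$, and data independent of $\tau$.
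\end{lemma}

\begin{proof}
Assumptions~\ref{ass:F}(1) and~\ref{ass:deg}(1) give $F\approx\Psi_s$, and so $1+F_\tau\approx\phi_\tau(x,1+|\xi|)$ by \eqref{eq:doubling}. Only superlinearity and \SA{} of $\phi_\tau$ require an argument. If $\tau\sqrt t\le1$, then $\phi_\tau(x,t)/t\ge\phi_\tau(x,\sqrt t)/\sqrt t=t^{(s-1)/2}$. Otherwise $\tau t\ge\sqrt t$, so that $\phi_\tau(x,t)/t\ge\phi(x,\tau t)/(\tau t)\ge\vartheta(\sqrt t)$.

Next let $|x-y|\le\rho\le1$ and $\phi_\tau(y,t)\le\rho^{-d}$. If $\rho\tau t\le1$, then $\Psi_s(x,\rho\tau t)=\Psi_s(y,\rho\tau t)\le\Psi_s(y,\tau t)$. Otherwise \SA{} of $\phi$ applies with $\tau t$ in place of $t$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of frozen growth function}\label{sect:frozen}

In this section $F$ satisfies Assumption~\ref{ass:F}. Condition \SA{} is not used.

\begin{lemma}\label{lem:trunc}
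For every $m\in\mathbb N$ there exist $K^*\ge1$ and $r^*>0$, depending only on $m$ and the data, with the following property. If $Q_r\subset\Omega$, $r\le r^*$ and $w\in W^{1,1}(Q_r,\R^N)$, then there exist $K\in[1,K^*]$ and $v\in W^{1,\infty}(Q_r,\R^N)$ with $|Dv|\le c_0K$ and
\[
\sup_{x\in Q_r}\phi(x,K)\,|\{v\ne w\}|\le\frac{8c_0L^4}m\int_{\{|Dw|>1\}}\phi(x,|Dw|)\,dx.
\]
If $w\in W^{1,1}_0$, then $v\in W^{1,\infty}_0$.
\end{lemma}

\begin{proof}
Choose $K^*$ with $\vartheta(K^*)>2^m$ and $r^*$ with $L_{K^*}(2\sqrt n\,r^*)^\beta\le1$. Let $x,y\in Q_r$, $1\le t\le K^*$ and $|\xi|=t-1$. Then
\begin{equation}\label{eq:window}
\phi(y,t)\le L(1+F(y,0,\xi))\le L(2+F(x,0,\xi))\le2L^2\phi(x,t).
\end{equation}
Let $x_0$ be the center of $Q_r$. Choose $1<K_1<\dots<K_m<K^*$ with $\phi(x_0,K_i)=2^iK_i$, and define
\[
\bar\phi(t):=\begin{cases}\phi(x_0,t)&\text{if }1\le t\le K_m,\\2^mt&\text{if }t\ge K_m.\end{cases}
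\]
By \eqref{eq:window} and the monotonicity of $\phi(x,t)/t$, we have $\bar\phi(t)\le2L^2\phi(x,t)$ for all $x\in Q_r$ and \emph{all} $t\ge1$. Furthermore, $\sum_{K_i<t}2^i\le2\bar\phi(t)/t$. If $v_i$ is given by (T1) at the level $K_i$, then
\[
\sum_{i=1}^m\phi(x_0,K_i)|\{v_i\ne w\}|\le c_0\sum_{i=1}^m2^i\int_{\{|Dw|>K_i\}}|Dw|\,dx\le2c_0\int_{\{|Dw|>1\}}\bar\phi(|Dw|)\,dx.
\]
We select the smallest term on the left and use \eqref{eq:window} once more.
\end{proof}

Now let $F$ be non-degenerate in $U$, let $\cK\subset U$ be compact and write $\Psi:=\Psi_2$. For $(x_0,z_0,\xi)\in\Omega\times\R^N\times\cK$ we define
\begin{equation}\label{eq:defG}
\begin{gathered}
G(x,z,\zeta):=F(x,z,\xi+\zeta)-F(x_0,z_0,\xi)-D_\xi F(x_0,z_0,\xi)\cdot\zeta,\\
G_0(\zeta):=G(x_0,z_0,\zeta),\qquad R(x,z):=|x-x_0|^\beta+|z-z_0|^\beta.
\end{gathered}
\end{equation}
These functions satisfy
\begin{align}
|G(x,z,\zeta)-G_0(\zeta)|&\le C_MR(x,z)\quad\text{if }|\zeta|\le M,\label{eq:G1}\\
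|G(x,z,\zeta)|&\le C\Psi(x,|\zeta|)+CR(x,z),\label{eq:G2}\\
G(x,z,\zeta)&\ge c_2\Psi(x,|\zeta|)-C_2\min\{|\zeta|^2,1\}-CR(x,z),\label{eq:G3}
\end{align}
as well as $G\ge-C$ and, for $|\zeta'|\le1$,
\begin{equation}\label{eq:G4}
|G(x,z',\zeta+\zeta')-G(x,z,\zeta)|\le C\big(|\zeta'|+|z-z'|^\beta\big)\big(1+\Psi(x,|\zeta|)\big).
\end{equation}
Indeed, $|D_\xi F(x_0,z_0,\xi)|\le C$ by (T2), and \eqref{eq:G1} and \eqref{eq:G4} follow from Assumption~\ref{ass:F} and (T2). For $|\zeta|\le1$, Taylor's formula near $0$ and boundedness elsewhere give $|G_0(\zeta)|\le C|\zeta|^2$. Together with \eqref{eq:G1} this yields \eqref{eq:G2} and \eqref{eq:G3}, while $G\ge-C$ since $F\ge0$. For $|\zeta|\ge1$, the growth condition and superlinearity give $c\phi(x,|\zeta|)-C\le G\le C\phi(x,|\zeta|)$, which implies the same three estimates.

\begin{proposition}[G\aa rding inequality]\label{prop:garding}
There exist $c,C,r_0>0$ such that
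\[
c\int_{Q_r}\Psi(x,|Dw|)\,dx\le\int_{Q_r}G(x,z,Dw)\,dx+C\int_{Q_r}R(x,z)\,dx
\]
whenever $Q_r=Q_r(x_0)\subset\Omega$, $r\le r_0$, $z\in L^1(Q_r,\R^N)$, $w\in W^{1,1}_0(Q_r,\R^N)$ and the left-hand side is finite.
\end{proposition}

\begin{proof}
Let $K$ and $v$ be given by Lemma~\ref{lem:trunc}, with $m$ to be chosen, and set $E:=\{v\ne w\}$. Almost everywhere outside $E$ we have $Dw=Dv$ and $|Dv|\le c_0K^*$, so \eqref{eq:G1} applies with a constant $C(m)$. In $E$ we have $G(x,z,Dw)\ge-C$ and, by \eqref{eq:G2}, $G_0(Dv)\le C\phi(x_0,K)$. These last constants do not depend on $m$. Using \eqref{eq:sqc} for $v$, we obtain
\begin{align*}
\int_{Q_r}G(x,z,Dw)\,dx&\ge\int_{Q_r}G_0(Dv)\,dx-C\phi(x_0,K)|E|-C(m)\int_{Q_r}R\,dx\\
&\ge\nu\int_{Q_r}\min\{|Dw|^2,1\}\,dx-\frac Cm\int_{Q_r}\Psi(x,|Dw|)\,dx-C(m)\int_{Q_r}R\,dx.
\end{align*}
We multiply this by $C_2/\nu$ and add the integral of \eqref{eq:G3}. The terms with $\min\{|Dw|^2,1\}$ cancel, and the claim follows for large $m$, with $r_0:=r^*$.
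\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Auxiliary results}\label{sect:aux}

In this section $\phi$ satisfies \SA{} and $\Psi=\Psi_s$ for some $s>1$.

\subsection{A Sobolev inequality on hyperplanes}
The point of the next estimate is that its right-hand side is superlinear in the energy.

\begin{lemma}\label{lem:sobolev}
There exist $e_0,C>0$ with the following property. Let $T\subset\Omega$ be a $d$-dimensional cube of side length $\ell\le1$. If $0\le f\in W^{1,1}(T)$, $(f)_T\le\ell/2$ and $e:=\fint_T\Psi(x,|Df|)\,d\mathcal H^d\le e_0$, then
\[
\fint_T\Psi(x,f/\ell)\chi_{\{f>2\ell\}}\,d\mathcal H^d\le Ce^{1+1/d}.
\]
\end{lemma}

\begin{proof}
By dilation we may assume that $\ell=1$. Fix an integer $j\ge0$ and set
\[
V:=2^j,\quad f_j:=\min\{(f-V)_+,V\},\quad g:=|Df_j|,\quad\mu(E):=\int_E\Psi(y,g)\,dy,\quad e_j:=\mu(T).
\]
We show that
\begin{equation}\label{eq:cap}
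\int_{\{f>2V\}}\phi(x,V)\,dx\le Ce_j^{1+1/d}.
\end{equation}
The lemma follows by summing over $j$, since $\sum_je_j\le e$ and $\phi(x,f)\le4^{q_1}\phi(x,V)$ in $\{2V<f\le4V\}$.

\emph{Step 1: one cube.} Let $P\subset T$ be a dyadic cube of side length $\ell_P$, and define
\[
m_P:=\frac{\mu(P)}{\ell_P^d},\qquad b_P:=\ell_P^d\sup_{x\in P}\phi(x,V),\qquad\Theta(t):=\max\{t,t^{1/q_1}\}.
\]
If $m_P<1$, then \eqref{eq:young} gives
\begin{equation}\label{eq:smallcube}
\ell_P\fint_Pg\,dy\le2\ell_Pm_P^{1/s}\le2\ell_P\min\{1,e_0\ell_P^{-d}\}^{1/s}.
\end{equation}
Suppose that $m_P\ge1$ and define $t(y)\ge1$ by $\phi(y,t(y))=m_P$. By \eqref{eq:young}, $\fint_Pg\le2\sup_Pt$. Let $\rho:=m_P^{-1/d}=\ell_P\mu(P)^{-1/d}$. Then $\operatorname{diam}P\le\rho\le1$, provided $e_0\le d^{-d/2}$. For $x,y\in P$ we have
\[
\Psi(x,\rho t(y))\le Lm_P.
\]
This is \SA{} if $\rho t(y)\ge1$, and it is trivial otherwise. By \eqref{eq:doubling} with $\kappa=\rho t(y)/V$, it follows that $\rho t(y)\le LV\Theta(\mu(P)/b_P)$. Hence
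\begin{equation}\label{eq:largecube}
\ell_P\fint_Pg\,dy\le2LV\mu(P)^{1/d}\,\Theta\Big(\frac{\mu(P)}{b_P}\Big).
\end{equation}

\emph{Step 2: a chain of cubes.} Since $(f)_T\le\frac12$, the set $\{f>1\}$ has measure at most $\frac12$, and so $(f_j)_T\le V/2$. For $x\in T$ let $P_k$ be the dyadic cube of side length $2^{-k}$ containing $x$. For almost every $x\in\{f>2V\}$ we have $(f_j)_{P_k}\to V$, and Poincar\'e's inequality yields
\[
\frac V2\le\sum_{k=0}^\infty|(f_j)_{P_{k+1}}-(f_j)_{P_k}|\le c\sum_{k=0}^\infty2^{-k}\fint_{P_k}g\,dy.
\]
In particular, \eqref{eq:cap} is trivial if $e_j=0$, so let $e_j>0$. By \eqref{eq:smallcube} and dominated convergence, the cubes with $m_{P_k}<1$ contribute at most $\frac14\le\frac V4$ to the right-hand side when $e_0$ is small. Thus \eqref{eq:largecube} gives
\begin{equation}\label{eq:chain}
1\le C\sum_{k=0}^\infty\mu(P_k)^{1/d}\,\Theta\Big(\frac{\mu(P_k)}{b_{P_k}}\Big).
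\end{equation}

Set $\delta:=Be_j^{1/d}$, where $B$ is a large constant and $e_0\le B^{-d}$, so that $\delta\le1$. We claim that $b_{P_k}\le\delta\mu(P_k)$ for some $k$. If not, then $a_k:=b_{P_k}/(\delta e_j)$ satisfies
\[
\mu(P_k)\le e_j\min\{1,a_k\}\quad\text{and}\quad\frac{\mu(P_k)}{b_{P_k}}\le\frac1\delta\min\{1,a_k^{-1}\}
\]
for every $k$. Since $a_{k+1}\le2^{-d}a_k$, the sum in \eqref{eq:chain} is then at most
\[
\frac{e_j^{1/d}}\delta\sum_{k=0}^\infty\min\{a_k^{1/d},a_k^{-1/q_1}\}\le\frac{c(d,q_1)}B.
\]
This is a contradiction when $B$ is large.

Consequently, the maximal dyadic cubes $P$ with $b_P\le\delta\mu(P)$ cover almost all of $\{f>2V\}$. They are disjoint, so the left-hand side of \eqref{eq:cap} is at most $\sum_Pb_P\le\delta e_j$.
\end{proof}

\subsection{Cut-off functions}

\begin{lemma}\label{lem:cutoff}
For every $\sigma>0$ there exists $\epsilon\in(0,1)$, depending only on $\sigma$ and the data, with the following property. Let $Q_r\subset\Omega$, $r\le\frac12$, $0<\lambda\le\epsilon$, and let $w\in W^{1,1}(Q_r,\R^N)$ satisfy
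\[
\fint_{Q_r}\Psi(x,|Dw|)\,dx\le\lambda^s\quad\text{and}\quad\fint_{Q_r}|w|\,dx\le\epsilon\lambda r.
\]
Then there is a compactly supported Lipschitz function $\eta:Q_r\to[0,1]$ such that $\{\eta=1\}$ is a concentric closed cube containing $Q_{r/2}$, and $S:=\{0<\eta<1\}$ satisfies
\[
|S|\le\sigma|Q_r|\quad\text{and}\quad\int_S\Psi(x,|Dw|+|w||D\eta|)\,dx\le\sigma\lambda^s|Q_r|.
\]
\end{lemma}

\begin{proof}
By dilation we may assume that $Q_r=Q_{1/2}(0)$. We first estimate $Y:=\int f^s\,dx$, where $f:=\min\{|w|,2\}$. We have $|D(f^s)|\le c(f^s+\Psi(x,|Dw|))$. This is Young's inequality where $|Dw|\le1$, and elsewhere it follows from $f\le2$ and $t\le\phi(x,t)$. Moreover, $|\{f>\sqrt\epsilon\lambda\}|\le\sqrt\epsilon$. By the inequalities of H\"older and Sobolev,
\[
Y\le\epsilon^{s/2}\lambda^s+\epsilon^{\frac1{2n}}\|f^s\|_{L^{n/(n-1)}}\le\epsilon^{s/2}\lambda^s+c\,\epsilon^{\frac1{2n}}(Y+\lambda^s).
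\]
Hence $Y\le c\,\epsilon^{1/(2n)}\lambda^s$ for small $\epsilon$.

Divide $(\frac14,\frac38)$ into $m$ equal intervals. For one of them, $I$, the shell $S_I:=\{|x|_\infty\in I\}$ satisfies $\int_{S_I}\Psi(x,|Dw|)\,dx\le\lambda^s/m$. Also $|S_I|\le c/m$. For almost every $\rho\in I$, the function $|w|$ is in $W^{1,1}$ on each face of $\partial Q_\rho$, with tangential gradient bounded by $|Dw|$. Let $J$ be the set of such $\rho$ for which
\[
\int_{\partial Q_\rho}\Psi(x,|Dw|)\,d\mathcal H^d\le32\lambda^s\quad\text{and}\quad\int_{\partial Q_\rho}|w|\,d\mathcal H^d\le32m\epsilon.
\]
Chebyshev's inequality gives $|J|\ge\frac12|I|=\frac1{16m}$. If $\epsilon$ is small in terms of $m$, then Lemma~\ref{lem:sobolev} applies to $|w|$ on each face, and
\[
\int_{\partial Q_\rho}\Psi(x,|w|)\chi_{\{|w|>2\}}\,d\mathcal H^d\le C\lambda^{s+s/d}\quad\text{for }\rho\in J.
\]
Define $\eta(x):=|J\cap(|x|_\infty,\infty)|/|J|$. Then $S\subset S_I$ and $|D\eta|\le16m\chi_J(|x|_\infty)$ a.e. Since $\Psi(x,|w|)\le2^{q_1}f^s$ where $|w|\le2$, we conclude that
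\[
\int_S\Psi(x,|Dw|+|w||D\eta|)\,dx\le C\Big(\frac1m+m^{q_1}\big(\epsilon^{\frac1{2n}}+\epsilon^{\frac sd}\big)\Big)\lambda^s.
\]
It remains to choose first $m$ large and then $\epsilon$ small.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Approximation}\label{sect:approx}

\subsection{Approximation in the non-degenerate case}

\begin{lemma}\label{lem:decay}
Let $F$ be as in Theorem~\ref{thm:main} and let $\cK\subset U$ be compact. There exist $C_0\ge1$, $\theta\in(0,\frac14]$ and $\epsilon\in(0,1)$, depending only on the data and $\cK$, with the following property. If $u$ is a local minimizer, $Q_r\Subset\Omega$, $\xi\in\cK$ and
\[
0<\lambda\le\epsilon,\qquad r^\beta\le\epsilon\lambda^2,\qquad\fint_{Q_r}\Psi_2(x,|Du-\xi|)\,dx\le\lambda^2,
\]
then there exists $\xi'\in\M$ with $|\xi'-\xi|\le C_0\lambda$ and $\fint_{Q_{\theta r}}\Psi_2(x,|Du-\xi'|)\,dx\le\theta\lambda^2$.
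\end{lemma}

\begin{proof}
The constants $C_0$ and $\theta$ are specified in Steps 2 and 4. Suppose that the claim fails with $\epsilon=1/j$ for every $j\ge 2$. All objects, including $F$ and $\phi$, may depend on $j$, but the data and $\cK$ do not. We suppress the index, and $o(\cdot)$ refers to $j\to\infty$. Thus $\lambda\to0$ and $r^\beta=o(\lambda^2)$.

We may assume that the center of $Q_r$ is $x_0=0$. Let $z_0:=(u)_{Q_r}$, $\Psi:=\Psi_2$ and $\cA:=D^2_\xi F(x_0,z_0,\xi)$, and use the notation \eqref{eq:defG}. Since $\fint_{Q_r}|Du-\xi|\le2\lambda$, the inequalities of Poincar\'e and Jensen give
\begin{equation}\label{eq:Rsmall}
\fint_{Q_r}R(x,u)\,dx\le Cr^\beta=o(\lambda^2).
\end{equation}
The integrands $F$ and $G$ differ by a shift and an affine function. Therefore
\begin{equation}\label{eq:minG}
\int_{Q_r}G(x,u,Du-\xi)\,dx\le\int_{Q_r}G(x,\tilde u,D\tilde u-\xi)\,dx\quad\text{if }\supp(u-\tilde u)\Subset Q_r.
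\end{equation}

\emph{Step 1: expansion.} Let $Z$, $Y$ and $z$ be measurable functions with $\fint_{Q_r}\Psi(x,|Z|)\le C\lambda^2$, $|Y|\le C\lambda$ and $|z-u|\le Cr$, where $C$ is independent of $j$. We claim that
\begin{equation}\label{eq:expansion}
\fint_{Q_r}\big|G(x,z,Z+Y)-G(x,u,Z)-\cA[Z,Y]-\tfrac12\cA[Y,Y]\big|\,dx=o(\lambda^2).
\end{equation}
In $\{|Z|\le\lambda^{1/4}\}$ we may replace $G$ by $G_0$, by \eqref{eq:G1} and \eqref{eq:Rsmall}. The integrand is then $o(1)(|Z|^2+|Y|^2)$ by Taylor's formula, and $|Z|^2=\Psi(x,|Z|)$. In $\{|Z|>\lambda^{1/4}\}$ we have $\Psi(x,|Z|)\ge\lambda^{1/2}$. By \eqref{eq:G4} and $|Z|\le1+\Psi(x,|Z|)$, the integrand there is at most $C\lambda(1+\Psi(x,|Z|))\le C\lambda^{1/2}\Psi(x,|Z|)$. This proves \eqref{eq:expansion}.

\emph{Step 2: the limit.} The functions $v(y):=(u(ry)-z_0-r\xi y)/(\lambda r)$ have mean zero in $Q_1$, and $\fint_{Q_1}|Dv|\le2$. Along a subsequence, $v\to h$ in $L^1(Q_1)$ and $\cA\to\cA_\infty$. Let $\psi\in C_0^\infty(Q_1,\R^N)$. We use \eqref{eq:minG} with $\tilde u=u+\lambda r\psi(\cdot/r)$, and \eqref{eq:expansion} with $Z=Du-\xi$, $Y=\lambda D\psi(\cdot/r)$ and $z=\tilde u$. This gives
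\[
\int_{Q_1}\big(\cA[Dv,D\psi]+\tfrac12\cA[D\psi,D\psi]\big)\,dy\ge-o(1).
\]
We let $j\to\infty$, replace $\psi$ by $t\psi$ and let $t\to0^\pm$. It follows that $\operatorname{div}(\cA_\infty Dh)=0$ in the sense of distributions. Testing \eqref{eq:sqc} with $t\psi$ and letting $t\to0$ shows that $\cA$, and hence $\cA_\infty$, is as in (T3). Thus $|h|+|Dh|+|D^2h|\le C_0$ in $Q_{1/2}$, where $C_0$ depends only on the data and $\cK$.

\emph{Step 3: strong convergence.} In $Q_{r/2}$ define $H(x):=\lambda rh(x/r)$ and $w:=u-z_0-\xi x-H$. Then $\fint_{Q_{r/2}}\Psi(x,|Dw|)\le(C\lambda)^2$ and $\fint_{Q_{r/2}}|w|=o(\lambda r)$. We apply Lemma~\ref{lem:cutoff} in $Q_{r/2}$, with $\sigma\to0$ sufficiently slowly. We obtain $\eta$, $S$ and $P:=\{\eta=1\}\supset Q_{r/4}$ such that
\begin{equation}\label{eq:shell}
\lambda^2|S|+\int_S\Psi(x,|Dw|+|w||D\eta|)\,dx=o(\lambda^2r^n).
\end{equation}
Take $\tilde u:=u-\eta w$ in \eqref{eq:minG}, and note that \eqref{eq:Rsmall} also holds for $\tilde u$. The two integrands agree a.e.\ in $\{\eta=0\}$. Their integrals over $S$ are $o(\lambda^2r^n)$ by \eqref{eq:G2} and \eqref{eq:shell}. Hence, by \eqref{eq:G1} and Taylor's formula,
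\begin{align*}
\int_PG(x,u,Dw+DH)\,dx&\le\int_PG(x,\tilde u,DH)\,dx+o(\lambda^2r^n)\\
&=\frac12\int_P\cA[DH,DH]\,dx+o(\lambda^2r^n).
\end{align*}
Now \eqref{eq:expansion} with $Z=\chi_PDw$, $Y=\chi_PDH$ and $z=u$ yields
\[
\int_PG(x,u,Dw)\,dx\le-\int_P\cA[Dw,DH]\,dx+o(\lambda^2r^n).
\]
The last integral equals $\int_{Q_{r/2}}\cA[D(\eta w),DH]-\int_S\cA[D(\eta w),DH]$. After an integration by parts, the first term is bounded by $C\frac\lambda r\int|w|=o(\lambda^2r^n)$. The second is $o(\lambda^2r^n)$ by \eqref{eq:shell}, because $\lambda t\le\lambda^2+\Psi(x,t)$. Using \eqref{eq:G2}, \eqref{eq:Rsmall} and \eqref{eq:shell} outside $P$, we arrive at
\[
\int_{Q_r}G(x,u,D(\eta w))\,dx\le o(\lambda^2r^n).
\]
Proposition~\ref{prop:garding} now gives $\fint_{Q_{r/4}}\Psi(x,|Dw|)\,dx=o(\lambda^2)$.

\emph{Step 4: conclusion.} Fix $\theta\le\frac14$ with $2^{q_1}nC_0^2\theta\le\frac12$ and let $\xi':=\xi+\lambda Dh(0)$. In $Q_{\theta r}$ we have $|Du-\xi'|\le|Dw|+\sqrt nC_0\theta\lambda$. Therefore
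\[
\fint_{Q_{\theta r}}\Psi(x,|Du-\xi'|)\,dx\le o(\lambda^2)+\tfrac12\theta\lambda^2,
\]
which is a contradiction for large $j$.
\end{proof}

\subsection{Approximation in the degenerate case}

\begin{lemma}\label{lem:degdecay}
Let $F$ be as in Theorem~\ref{thm:deg} and $C_1$ as in \textup{(T4)}. For every $\delta>0$ there exist $\theta\in(0,\frac14]$ and $\epsilon\in(0,1)$ with the following property. If $u$ is a local minimizer, $Q_r\Subset\Omega$, $r,\lambda\in(0,\epsilon]$ and $\fint_{Q_r}\Psi_s(x,|Du|)\,dx\le\lambda^s$, then
\[
\fint_{Q_{\theta r}}\Psi_s(x,|Du-\lambda\xi|)\,dx\le\delta\lambda^s\quad\text{for some }\xi\in\M\text{ with }|\xi|\le C_1.
\]
\end{lemma}

\begin{proof}
Fix $\theta\le\frac14$ with $C_1^s(\sqrt n\theta)^{s\gamma_0}<\delta$. Suppose that the claim fails along a sequence with $r,\lambda\to0$. We again suppress the index $j$. With $x=x_0+ry$ and $z_0:=(u)_{Q_r}$, define in $Q_1$
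\begin{gather*}
v(y):=\frac{u(x)-z_0}{\lambda r},\qquad f(y):=\lambda^{-s}F(x,u,Du),\qquad E:=\{|Dv|>\lambda^{-1/2}\},\\
Z:=\chi_{Q_1\setminus E}Dv,\qquad T:=\chi_E\lambda^{-s}\Psi_s(x,\lambda|Dv|).
\end{gather*}
Then $\fint_{Q_1}(|Z|^s+T)\le1$, and $|Dv|\le\lambda^{(s-1)/2}T$ in $E$. Along a subsequence, $v\to h$ in $L^1(Q_1)$ and $Z\rightharpoonup Dh$ in $L^s(Q_1)$, where $\fint_{Q_1}|Dh|^s\le1$.

By Assumption~\ref{ass:deg}, $b$ is bounded and $\beta$-H\"older continuous, and $b\ge L^{-1}$. We may assume that $b(x_0,z_0)\to b_0$, and then $b(x,u(x))\to b_0$ in measure as a function of $y$. By the uniform convergence in Assumption~\ref{ass:deg}(1) and by $F\approx\Psi_s$,
\begin{equation}\label{eq:lower}
f\ge|\tilde b^{1/s}Z|^s+cT,
\end{equation}
where $\tilde b:=b(x,u)-o(1)$. Note that $\tilde b^{1/s}Z\rightharpoonup b_0^{1/s}Dh$ in $L^s(Q_1)$. We claim that
\begin{equation}\label{eq:upper}
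\limsup_{j\to\infty}\int_{Q_{1/2}}f\,dy\le b_0\int_{Q_{1/2}}|Dh+D\psi|^s\,dy\quad\text{for all }\psi\in C_0^\infty(Q_{1/2},\R^N).
\end{equation}

Let $\sigma>0$. Choose $\tilde h\in C^\infty(\overline{Q_1},\R^N)$ close to $h$ in $W^{1,s}$, and set $w(x):=\lambda r(v-\tilde h)(y)$. For large $j$ we have $\lambda|D\tilde h|\le1$, so $\fint_{Q_r}\Psi_s(x,|Dw|)\le(C\lambda)^s$ with $C$ independent of $\tilde h$. If $\tilde h$ is close enough to $h$, depending on $\sigma$, then Lemma~\ref{lem:cutoff} applies to $w$ for large $j$. In the variable $y$, let $\overline{Q_\rho}$ and $S$ denote the sets $\{\eta=1\}$ and $\{0<\eta<1\}$.

We compare $u$ with $u-\eta w+\lambda r\psi(y)$. In $Q_\rho$ this function equals $z_0+\lambda r(\tilde h+\psi)$. In $S$ its gradient is bounded by $\lambda|D\tilde h|+|Dw|+|w||D\eta|$. Hence
\[
\int_{Q_\rho}f\,dy\le b_0\int_{Q_\rho}|D\tilde h+D\psi|^s\,dy+C\int_S|D\tilde h|^s\,dy+C\sigma+o(1).
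\]
Pass to a subsequence which attains the upper limit in \eqref{eq:upper} and along which $\rho\to\rho_0\ge\frac12$. By \eqref{eq:lower} and weak lower semicontinuity,
\[
\liminf_{j\to\infty}\int_{Q_\rho\setminus Q_{1/2}}f\,dy\ge b_0\int_{Q_{\rho_0}\setminus Q_{1/2}}|Dh|^s\,dy.
\]
We subtract this from the previous estimate, let $\tilde h\to h$ and then let $\sigma\to0$. Since $|S|\le2^n\sigma$, we obtain \eqref{eq:upper}.

By \eqref{eq:lower} and \eqref{eq:upper}, $h$ minimizes $\int|Dh|^s$ in $Q_{1/2}$. The choice $\psi=0$ and the uniform convexity of $L^s$ show that $T\to0$ in $L^1(Q_{1/2})$ and $\tilde b^{1/s}Z\to b_0^{1/s}Dh$ in $L^s(Q_{1/2})$. Hence also $Z\to Dh$ in $L^s(Q_{1/2})$. Let $\xi:=Dh(0)$, so that $|\xi|\le C_1$ by (T4). For large $j$,
\[
\lambda^{-s}\fint_{Q_{\theta r}}\Psi_s(x,|Du-\lambda\xi|)\,dx\le\fint_{Q_\theta}\big(|Z-\xi|^s+2^{q_1}T\big)\,dy\longrightarrow\fint_{Q_\theta}|Dh-Dh(0)|^s\,dy<\delta.
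\]
This is a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Regularity of minimizers}\label{sect:reg}

Let $u$ be a local minimizer and $s>1$. For almost every $x_0\in\Omega$,
\begin{equation}\label{eq:lebesgue}
\lim_{r\to0}\fint_{Q_r(x_0)}\Psi_s(x,|Du-Du(x_0)|)\,dx=0.
\end{equation}
Indeed, let $x_0$ be a Lebesgue point of $\Psi_s(\cdot,|Du-\xi|)\in L^1_\loc(\Omega)$ for every rational matrix $\xi$. Then the upper limit in \eqref{eq:lebesgue} is at most $2^{q_1+1}|Du(x_0)-\xi|^s$ whenever $\xi$ is rational and $|Du(x_0)-\xi|\le1$.

\subsection{Regularity in the non-degenerate case}

\begin{proposition}\label{prop:eps}
Let $F$ be as in Theorem~\ref{thm:main} and let $\cK\subset U$ be compact. There exist $\epsilon_0\in(0,1)$ and $C$, depending only on the data and $\cK$, with the following property. If $u$ is a local minimizer, $Q_r\Subset\Omega$, $r\le\epsilon_0$, $\xi\in\cK$ and $\fint_{Q_r}\Psi_2(x,|Du-\xi|)\,dx\le\epsilon_0$, then
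\[
\fint_{Q_\rho}|Du-(Du)_{Q_\rho}|\,dx\le C\Big(\frac\rho r\Big)^{\beta/2}\quad\text{for }0<\rho\le r.
\]
\end{proposition}

\begin{proof}
Choose $\sigma>0$ such that $\cK':=\{\dist(\cdot,\cK)\le\sigma\}\subset U$. Let $C_0$, $\theta$ and $\epsilon$ be given by Lemma~\ref{lem:decay} for $\cK'$. Set $\lambda_k:=\theta^{k\beta/2}\lambda_0$, where $\lambda_0\le\epsilon$ is so small that $C_0\sum_k\lambda_k\le\sigma$. Choose $\epsilon_0\le\lambda_0^2$ with $\epsilon_0^\beta\le\epsilon\lambda_0^2$. Then $r_k:=\theta^kr$ satisfies $r_k^\beta\le\epsilon\lambda_k^2$, and $\theta\lambda_k^2\le\lambda_{k+1}^2$. Starting from $\xi_0:=\xi$, the lemma inductively provides $\xi_k\in\cK'$ with
\[
|\xi_{k+1}-\xi_k|\le C_0\lambda_k\quad\text{and}\quad\fint_{Q_{r_k}}\Psi_2(x,|Du-\xi_k|)\,dx\le\lambda_k^2.
\]
By \eqref{eq:young}, $\fint_{Q_{r_k}}|Du-\xi_k|\le2\lambda_k$. This gives the claim for $r_{k+1}<\rho\le r_k$.
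\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Omega_0$ be the open set of points near which $u$ is $C^{1,\beta/2}$. Suppose that $\xi:=Du(x_0)\in U$ and that \eqref{eq:lebesgue} holds with $s=2$. Let $\cK:=\{\xi\}$ and fix $r\le\epsilon_0$ such that $Q_r(x_0)\Subset\Omega$ and $\fint_{Q_r(x_0)}\Psi_2(x,|Du-\xi|)<\epsilon_0$. The same holds for all centers near $x_0$. Hence $x_0\in\Omega_0$ by Proposition~\ref{prop:eps} and Campanato's characterization of H\"older continuity.
\end{proof}

\subsection{Regularity in the degenerate case}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Fix $\kappa\in(0,1)$ with $2^{q_1+1}\kappa^s\le2^{-s}$. Let $\epsilon_0$ be given by Proposition~\ref{prop:eps} for $\cK:=\{\kappa\le|\xi|\le C_1\}$ and the integrands $F_\tau$. By Lemma~\ref{lem:scaling}, it does not depend on $\tau$. Let $\theta$ and $\epsilon$ be given by Lemma~\ref{lem:degdecay} for $\delta:=\min\{\kappa^s,(\epsilon_0/2)^{s+1}\}$, and set $\gamma:=\min\{\frac\beta2,\frac{\log2}{\log(1/\theta)}\}$.

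By Theorem~\ref{thm:main} with $U=\M\setminus\{0\}$, it suffices to prove $C^{1,\gamma}$-regularity near each point $x_0$ at which $Du(x_0)=0$ and \eqref{eq:lebesgue} holds. Fix $r\le\min\{\epsilon,\epsilon_0\}$ such that $Q_r(x_1)\Subset\Omega$ and $\fint_{Q_r(x_1)}\Psi_s(x,|Du|)\le\epsilon^s$ for all $x_1$ near $x_0$. The cubes below are centered at such a point $x_1$. Let $r_k:=\theta^kr$ and $\lambda_k:=2^{-k}\epsilon$, and suppose that
\begin{equation}\label{eq:degstep}
\fint_{Q_{r_k}}\Psi_s(x,|Du|)\,dx\le\lambda_k^s.
\end{equation}
This holds for $k=0$. Let $\xi$ be given by Lemma~\ref{lem:degdecay} for $r_k$ and $\lambda_k$.

If $|\xi|<\kappa$, then $\fint_{Q_{r_{k+1}}}\Psi_s(x,|Du|)\le2^{q_1}(\delta+\kappa^s)\lambda_k^s\le\lambda_{k+1}^s$. Thus \eqref{eq:degstep} holds for $k+1$, and we continue.

If $|\xi|\ge\kappa$, we stop. With $\tau:=\lambda_k$, the function $u/\tau$ is a local minimizer for $F_\tau$. The function $\Psi_2$ formed from $\phi_\tau$ is bounded by $\frac{\epsilon_0}2+(\frac2{\epsilon_0})^s\tau^{-s}\Psi_s(x,\tau t)$. By the choice of $\delta$, Proposition~\ref{prop:eps} applies to $u/\tau$ in $Q_{r_{k+1}}$. For $\rho\le r_{k+1}$ it gives
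\[
\fint_{Q_\rho}|Du-(Du)_{Q_\rho}|\,dx\le C\lambda_k\Big(\frac\rho{r_{k+1}}\Big)^{\beta/2}\le C\Big(\frac\rho r\Big)^\gamma.
\]

Finally, if \eqref{eq:degstep} holds and $r_{k+1}<\rho\le r_k$, then $\fint_{Q_\rho}|Du|\le2\theta^{-n}\lambda_k\le C(\rho/r)^\gamma$. Whether or not the process stops, the mean oscillation of $Du$ in $Q_\rho$ is therefore at most $C(\rho/r)^\gamma$ for all $\rho\le r$. Campanato's characterization completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sect:ex}

We first check that the problems considered here have solutions. The argument adapts that of Acerbi and Fusco \cite{AceF84}; for variable exponents, compare \cite{Syc11}.

\begin{proposition}\label{prop:exist}
Let $F$ satisfy Assumption~\ref{ass:F} and let $g\in W^{1,1}(\Omega,\R^N)$ have finite energy. Then the energy attains its infimum $I$ in $g+W^{1,1}_0(\Omega,\R^N)$.
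\end{proposition}

\begin{proof}
By superlinearity, some minimizing sequence $u_j$ converges to a function $u$ weakly in $W^{1,1}$ and almost everywhere. Fix $m$. Cover $\Omega$, up to a set of measure $1/m$, by finitely many disjoint cubes $Q_r\Subset\Omega$ with $r\le r^*$. Lemma~\ref{lem:trunc} gives functions $v_j$, equi-Lipschitz in each cube, with
\[
\int_{\{v_j\ne u_j\}}\big(1+F(x,v_j,Dv_j)\big)\,dx\le\frac Cm,
\]
where $C$ is independent of $j$ and $m$. After passing to a subsequence, in each cube the set $\{v_j\ne u_j\}$ fills more than half either for all $j$ or for none. We discard the cubes of the first kind, whose total measure is at most $2C/m$.

In the remaining cubes $v_j$ is bounded, so a subsequence converges weakly$^*$ in $W^{1,\infty}$ to some $v$. By Fatou's lemma, $|\{v\ne u\}|\le C/m$. Integrals with continuous quasiconvex integrand are lower semicontinuous under this convergence \cite{AceF84}. Hence $\int_{\Omega_m}F(x,u,Du)\,dx\le I+C/m$, where $\Omega_m:=\{v=u\}$ and $|\Omega\setminus\Omega_m|\le(3C+1)/m$. Now let $m\to\infty$.
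\end{proof}

\begin{example}[Double phase growth]\label{ex:dp}
Let $1<p<q$, and let $a\ge0$ be bounded with modulus of continuity $\omega$. Set $\phi(x,t):=\max\{t^p,\tilde a(x)t^q\}$, where $\tilde a:=a/(1+\sup a)$. In the range of \SA{} we have $t^p\le\rho^{-d}$, and so
\[
\phi(x,\rho t)\le\phi(y,t)+\omega(\rho)\rho^qt^{q-p}\,t^p\le\big(1+\omega(\rho)\rho^{-\alpha_*}\big)\phi(y,t).
\]
For $a\in C^{0,\alpha}$, \SA{} therefore holds when $\alpha\ge\alpha_*$, that is, when $q(n-1-p)\le p(n-1+\alpha)$. In this range consider
\[
F(x,z,\xi)=b(x,z)\big(F_p(\xi)+a(x)F_q(\xi)\big),
\]
where $b\approx1$ is H\"older continuous.

Theorem~\ref{thm:main} applies with $U=\M$ if $F_p,F_q\ge0$ are quasiconvex and $C^2$, $1+F_p\approx1+|\xi|^p$, $1+F_q\approx1+|\xi|^q$, and $F_p$ satisfies \eqref{eq:sqc} for every compact $\cK$.

Theorem~\ref{thm:deg} applies with $s=p$ if $F_p=|\xi|^p$ and $F_q$ is as in Corollary~\ref{cor:dp}. Indeed, $\tau^{-p}F(x,z,\tau\xi)=b\,(|\xi|^p+\tau^{q-p}aF_q(\xi))$, and the term $|\xi|^p$ provides \eqref{eq:sqc} away from the origin, uniformly in $\tau$. A non-convex instance is $F_q(\xi)=|\xi|^q+\Lambda|\xi_{11}\xi_{22}-\xi_{12}\xi_{21}|^{q/2}$ with $q\ge4$ and $\Lambda$ large.
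\end{example}

\begin{example}[Nearly linear growth]
Let $\phi(x,t)=\max\{t\log(et),a(x)t^q\}$, where $0\le a\le1$ and $a\in C^{0,\alpha}$. The preceding calculation with $p=1$ shows that \SA{} holds when $q(n-2)\le n-1+\alpha$. Theorem~\ref{thm:main} covers strongly quasiconvex integrands with this growth.
\end{example}

Our last example proves sharpness. It consists of thin tubes of the $q$-phase, which carry large boundary values through the whole domain. Unboundedness along a line goes back to Giaquinta \cite{Gia87}, and the use of the $q$-phase to propagate boundary values goes back to \cite{EspLM04,Zhi95}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The hypothesis forces $\alpha_*>0$, and hence $p<d$. Write $x=(x',x_n)$. Let $E\subset(0,1)^d$ be compact and nowhere dense with $|E|>1-\epsilon$, and set $\Sigma:=E\times(0,1)$. Choose distinct points $y_j\in(0,1)^d\setminus E$ whose set of accumulation points is $E$. Each $y_j$ is isolated in this sequence. We can therefore choose $\rho_j\to0$ such that the balls $B_{3\rho_j}(y_j)\subset(0,1)^d$ are disjoint and
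\[
V_j:=\big(2^{-j}\rho_j^{p-d}\big)^{1/p}\ge j,\qquad\omega(\rho_j)\rho_j^dV_j^q=2^{-jq/p}\omega(\rho_j)\rho_j^{-\alpha_*}\ge j.
\]
Let $\zeta\in C_0^\infty(B_3)$ equal $1$ in $B_2$, and define
\[
a(x):=\omega\Big(\dist\Big(x',\R^d\setminus\bigcup_jB_{2\rho_j}(y_j)\Big)\Big),\qquad g(x):=\sum_jV_j\,\zeta\Big(\frac{x'-y_j}{\rho_j}\Big).
\]
Since $\omega$ is subadditive, $a$ has modulus $\omega$. Moreover, $a|Dg|=0$ and $\int_\Omega|Dg|^p\,dx=c\sum_j2^{-j}$. Thus $g\in W^{1,p}(\Omega)$ has finite energy. Let $u$ minimize the energy in $g+W^{1,p}_0(\Omega)$. It is a local minimizer.

In the tube $W_j:=B_{\rho_j}(y_j)\times(0,1)$ we have $a\ge\omega(\rho_j)$ and $g=V_j$. For almost every $x'$, the function $u(x',\cdot)-g(x',\cdot)$ vanishes at both ends of $(0,1)$. The one-dimensional Poincar\'e inequality gives
\[
\fint_{W_j}\Big|\frac u{V_j}-1\Big|^q\,dx\le\frac c{\omega(\rho_j)\rho_j^dV_j^q}\int_\Omega a|Du|^q\,dx\le\frac Cj.
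\]
Given an open interval $I\subset(0,1)$, it follows for all large $j$ that $u\ge V_j/2$ on a subset of $B_{\rho_j}(y_j)\times I$ of positive measure. Every neighborhood of a point of $\Sigma$ contains $B_{\rho_j}(y_j)\times I$ for some $I$ and infinitely many $j$. Since $V_j\to\infty$, $u$ is essentially unbounded there.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dp}]
Sufficiency follows from Example~\ref{ex:dp} and Theorem~\ref{thm:deg}. If the inequality fails, then $\alpha<\alpha_*$ and Theorem~\ref{thm:sharp} applies with $\omega(\rho)=\rho^\alpha$. For $N>1$ we use the local minimizer $(u,0,\dots,0)$.
\end{proof}

\end{document}
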